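\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Vietoris--Rips Complexes Near a Metric Graph]
{Vietoris--Rips Complexes Near a Metric Graph:\\ A Short Proof by Carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Majhi gave explicit scales $\beta$ at which the Vietoris--Rips complex of a
sample $S$ has the homotopy type of a nearby metric graph $\G$, with closeness
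measured in either the Gromov--Hausdorff or the Hausdorff distance. We treat
both cases by one short argument. Each simplex spans a tree in $\G$, and the
sample points near that tree span a cone. The elementary carrier lemma then
produces a homotopy equivalence together with its inverse. In the Hausdorff
case, we obtain Majhi's theorem under weaker hypotheses. In the
Gromov--Hausdorff case, the printed condition $3d_{GH}(\G,S)<\beta$ lacks a
factor of two, and we give a counterexample to it. We prove the theorem under
the condition $6d_{GH}(\G,S)<\beta$ that the original argument uses, on a longer
interval of scales, and show that the constant $6$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the recovery of a metric graph, up to homotopy, from a
metric space $S$ that approximates it. The tool is the Vietoris--Rips complex
$\Ri_\beta(S)$, whose simplices are the non-empty finite subsets of $S$ of
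diameter less than $\beta$.

Hausmann \cite{Hausmann} proved that $\Ri_\beta(M)$ has the homotopy type of $M$
when $M$ is a closed Riemannian manifold and $\beta$ is small. Latschev
\cite{Latschev} extended this to all samples close enough to $M$. For a metric
graph, Majhi \cite{Majhi} made both ``small'' and ``close enough'' explicit. Our
purpose is to give a simpler proof of the two main theorems of \cite{Majhi}.

\subsection{Motivation}
Data sampled near a branching network, such as a system of roads, are naturally
modeled by a metric graph \cite{Aanjaneya}. To build a complex on such data, one
has to know which scales are safe. The known quantitative proofs first compare
$\Ri_\beta(S)$ with a Vietoris--Rips complex of the whole graph, and then
compare the latter with the graph. A direct comparison turns out to be shorter,
and it shows where the constants come from.

\subsection{Related Work}
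The proof in \cite{Majhi} studies a simplicial map from a Vietoris--Rips complex
of the graph $\G$ to $\Ri_\beta(S)$. Hausmann's theorem gives injectivity on
homotopy groups. Surjectivity comes from subdividing a simplicial sphere and
sending barycenters to circumcenters, and Whitehead's theorem completes the
argument. For embedded graphs, where $S$ carries the path metric of Fasy et
al.\ \cite{FKMW}, the proof also needs approximate circumcenters and repeated
subdivision. The method was extended to manifolds in \cite{Demystifying} and to
spaces of curvature bounded above in \cite{KMT}.

The simplest earlier proof that we know for samples near a graph is due to
Komendarczyk, Majhi, and Mitra \cite[Theorem 3.1]{KMM}, who treat embedded
graphs under a different sampling condition. They derive the Hausmann step from
the nerve theorem and subdivide only once. They still need the injectivity and
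surjectivity arguments, simplicial approximation, the subdivision lemma of
\cite{Majhi}, and Whitehead's theorem. Oudot and Waas \cite[Theorem 1.3]{OW}
recently proved a far more general, persistent Latschev theorem, using metric
thickenings, subdivisions, and interleavings. With the Jung constant $1/2$ of a
graph, their theorem already yields the constant $6$ that appears below.

Several of our ideas have precedents. Virk \cite{Virk} used geodesic hulls and
nerves to reprove Hausmann's theorem, and determined the scales at which a
metric graph is recovered by its own Vietoris--Rips complex. Leme\v{z} and Virk
\cite{LV} reproved Latschev's theorem by matching two good covers, contracting
the pieces of the complex by an induction. The midpoint of a diameter serves as
a center in \cite{Majhi} and, for the range of diameters used here, in
\cite{KMM}. The observation that a short path in the sample passes close to
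every point of the corresponding geodesic is from \cite{Majhi}. Finally,
applying the carrier lemma to both composites of two maps is a standard device
of combinatorial topology; see \cite[Section 10]{Bjorner}.

\subsection{Our Contribution}
What we add is a choice of carriers whose contractibility can be seen at once:
the tree spanned by a simplex, and the cone on the sample points near that tree.
With it, the topological part of both theorems reduces to
Lemma~\ref{lem:cone}. We use no form of Hausmann's theorem, the nerve theorem,
or Whitehead's theorem, and no simplicial approximation or barycentric
subdivision.

Section~\ref{sec:prelim} fixes notation and recalls the carrier lemma with its
proof. Section~\ref{sec:abstract} treats abstract graphs; $\rho(\G)$ denotes the
convexity radius.

\begin{restatable*}[Gromov--Hausdorff Reconstruction]{theorem}{ghthm}
\label{thm:gh}
Suppose that a compact, connected metric graph $\G$, a metric space $(S,d_S)$,
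and a scale $\beta$ satisfy
\[
  6d_{GH}(\G,S)<\beta<\tfrac43\rho(\G)-2d_{GH}(\G,S).
\]
Then $|\Ri_\beta(S)|\simeq\G$. In particular, this holds if
$6d_{GH}(\G,S)<\beta\leq\rho(\G)$.
\end{restatable*}

The hypothesis printed in \cite{Majhi} is
$3d_{GH}(\G,S)<\beta<\frac34\rho(\G)$, where $d_{GH}$ is half the infimum of the
distortions of correspondences. \emph{With this normalization, the printed
statement is false.} Its proof starts from a correspondence of distortion less
than $\beta/3$, and such a correspondence exists exactly when
$6d_{GH}(\G,S)<\beta$. Theorem~\ref{thm:gh} thus covers every case to which that
proof applies. Proposition~\ref{prop:sharp} in the Appendix shows that $6$
cannot be replaced by $3$, or by any number less than $6$.

Section~\ref{sec:embedded} treats embedded graphs. Here $\delta(\G)$ is the
distortion of the embedding, and $\Ri^\eps_\beta(S)$ is the Vietoris--Rips
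complex of the path metric $d^\eps$.

\begin{restatable*}[Hausdorff Reconstruction]{theorem}{hthm}\label{thm:h}
Suppose that an embedded metric graph $\G\subset\R^d$, a set $S\subset\R^d$, and
numbers $\eps,\beta$ satisfy
\[
  4d_H(\G,S)<\eps\quad\text{and}\quad
  18\,\delta(\G)^2\eps\leq\beta\leq\frac{\rho(\G)}{\delta(\G)}.
\]
Then $|\Ri^\eps_\beta(S)|\simeq\G$.
\end{restatable*}

With $\delta=\delta(\G)$, the hypotheses in \cite{Majhi} expand to
$4d_H(\G,S)<\eps$ and
\[
  (72\delta^2+66\delta+2)\eps\leq\beta<\frac{2\rho(\G)}{3\delta}.
\]
So Theorem~\ref{thm:h} contains that theorem as printed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric Spaces}
The \emph{Hausdorff distance} $d_H(X,Y)$ between non-empty subsets of a metric
space is the infimum of the numbers $r$ such that each set lies in the
$r$--neighborhood of the other.

\begin{definition}[Gromov--Hausdorff Distance]
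For metric spaces $X$ and $Y$, the distance $d_{GH}(X,Y)$ is the infimum of
$d_H(X,Y)$ over all isometric embeddings of $X$ and $Y$ in a common metric
space.
\end{definition}

This agrees with the definition used in \cite{Majhi}. Indeed, by
\cite[Theorem 7.3.25]{BBI}, $2d_{GH}(X,Y)$ is the infimum of the
\emph{distortion}
\[
  \sup\big\{|d_X(x,x')-d_Y(y,y')| : (x,y),(x',y')\in C\big\}
\]
over all \emph{correspondences}, that is, over all sets $C\subset X\times Y$
that project onto both factors.

\subsection{Simplicial Complexes and Carriers}
The realization $|\K|$ of a simplicial complex $\K$ has the CW
topology.\footnote{The metric topology is used in \cite{Majhi}. The identity map
from the CW topology to the metric topology is a homotopy equivalence
\cite{Dowker}, so the theorems hold for either choice.} A \emph{contractible
carrier} from $\K$ to a space $X$ assigns to each simplex $\sigma$ a non-empty
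contractible subspace $X_\sigma\subset X$, so that $X_\tau\subset X_\sigma$
whenever $\tau\subset\sigma$. It \emph{carries} a continuous map
$f\colon|\K|\to X$ if $f(|\sigma|)\subset X_\sigma$ for all $\sigma$. The next
fact is classical \cite[Lemma 10.1]{Bjorner}.

\begin{lemma}[Carrier Lemma]\label{lem:carrier}
A contractible carrier carries some map, and any two maps that it carries are
homotopic.
\end{lemma}
\begin{proof}
A map from the boundary of a ball to a contractible space extends over the ball.
Build the map on the balls $|\sigma|$, and the homotopy on the balls
$|\sigma|\times[0,1]$, by induction on $\dim\sigma$, each time extending inside
$X_\sigma$.
\end{proof}

\subsection{Metric Graphs}
A \emph{compact, connected metric graph} $\G$ is a finite connected graph whose
edges are intervals of positive length, with the shortest-path metric $d_\G$ on
all of its points. Loops and multiple edges are allowed. A \emph{geodesic} is a
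shortest path. We write $\ell$ for the length of a shortest cycle, with
$\ell=\infty$ for a tree.

\begin{definition}[Convexity Radius]
The number $\rho(\G)$ is the supremum of all $r$ such that any two points at
distance at most $2r$ are joined by only one geodesic.
\end{definition}

The union of two distinct arcs with the same endpoints contains a cycle. Hence
an arc shorter than $\ell/2$ is the only geodesic between its endpoints, while
both halves of a shortest cycle are geodesics. This shows that $\ell=4\rho(\G)$.
When $d_\G(x,y)<\ell/2$, we denote the geodesic from $x$ to $y$ by $[x,y]$.

If the pairwise distances of $x,y,z$ are less than $\ell/3$, then the three
geodesics between them have total length less than $\ell$. Their union is
therefore a tree, and so
\begin{equation}\label{eq:tripod}
  [x,y]\subset[x,z]\cup[z,y].
\end{equation}

\section{Abstract Metric Graphs}\label{sec:abstract}
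We describe the hull of a small subset of $\G$, use hulls as carriers, and
deduce Theorem~\ref{thm:gh}.

\subsection{Hulls in $\G$}
\begin{definition}[Hull and Center]
Let $A\subset\G$ be a non-empty finite set of diameter $D<\ell/3$. Its
\emph{hull} is $H(A)=\bigcup_{u,v\in A}[u,v]$. A \emph{center} of $A$ is the
midpoint of a geodesic of length $D$ between two points of $A$.
\end{definition}

\begin{proposition}[Shape of a Hull]\label{prop:hull}
Let $A$ and $D$ be as above, and let $m$ be a center of $A$. Then $H(A)$ is
contractible. For every $w\in H(A)$, there are $a,u\in A$ such that
$d_\G(a,m)=D/2$ and $a,m,w,u$ lie on $[a,u]$ in this order. In particular,
$d_\G(m,w)\leq D/2$.
\end{proposition}
\begin{proof}
Let $m$ be the midpoint of $[a_1,a_2]$, where $a_1,a_2\in A$ are at distance
$D$. Given $u\in A$, \eqref{eq:tripod} places $m$ on $[a,u]$ for some
$a\in\{a_1,a_2\}$. So $[m,u]$ lies in $H(A)$ and has length at most $D/2$. By
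\eqref{eq:tripod} again, $[u,v]\subset[m,u]\cup[m,v]$ for all $u,v\in A$.
Therefore $H(A)=\bigcup_{u\in A}[m,u]$, which gives the claims about $w$.
Sliding each point toward $m$ at unit speed along these finitely many geodesics
contracts $H(A)$.
\end{proof}

\subsection{Homotopy Equivalence}
The two theorems share the following setting. The sets $\G$ and $S$ lie in a
metric space $(Z,d_Z)$, we have $d_Z\leq d_\G$ on $\G$, and $r>d_H(\G,S)$ is
fixed. We call $x\in\G$ and $s\in S$ \emph{near} each other if $d_Z(x,s)<r$. A
point is near a set if it is near some element of that set.

\begin{lemma}[Cone Criterion]\label{lem:cone}
In this setting, let $\K$ be the Vietoris--Rips complex at scale $\beta>0$ of
any metric $d_S$ on $S$. Assume that whenever $s,t\in S$ are near $x,y\in\G$,
respectively,
\begin{enumerate}
\item[(a)] $d_S(s,t)<\beta$ implies $d_\G(x,y)<\ell/3$, and
\item[(b)] $d_\G(x,y)<r$ implies $d_S(s,t)<\beta$.
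\end{enumerate}
Assume also that for every $\sigma\in\K$ and every non-empty finite set
$A\subset\G$ of points near $\sigma$, whose hull is defined because of
\textup{(a)},
\begin{enumerate}
\item[(c)] $d_S(s,t)<\beta$ whenever $s$ is near a center of $A$ and $t$ is near
$H(A)$.
\end{enumerate}
Then $|\K|\simeq\G$.
\end{lemma}
\begin{proof}
Triangulate $\G$ with finitely many edges, all shorter than both $\ell/2$ and
$r-d_H(\G,S)$. Then every edge is the geodesic between its endpoints, and every
point of $S$ is near a vertex. For $\sigma\in\K$, define
\begin{align*}
  H_\sigma&=\text{the hull of the set of vertices of $\G$ near $\sigma$},\\
  \K_\sigma&=\text{the subcomplex of $\K$ induced on the points near $H_\sigma$}.
\end{align*}
Both increase with $\sigma$. The hull $H_\sigma$ is a subcomplex of $\G$, and it
is contractible by Proposition~\ref{prop:hull}. The complex $\K_\sigma$ contains
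$\sigma$. By (c), one of its vertices is within distance less than $\beta$ of
all the others, so $\K_\sigma$ is a cone. We thus have two contractible
carriers.

Let $f\colon|\K|\to\G$ be a map carried by $\sigma\mapsto H_\sigma$. Let $g$
send each vertex of $\G$ to a point of $S$ near it. By (b), this defines a
simplicial map $g\colon\G\to|\K|$. For all simplices $\sigma$ of $\K$ and $\tau$
of $\G$, we have
\[
  gf(|\sigma|)\subset g(H_\sigma)\subset|\K_\sigma|
  \quad\text{and}\quad
  fg(|\tau|)\subset H_{g(\tau)}.
\]
Also $|\sigma|\subset|\K_\sigma|$, and $|\tau|\subset H_{g(\tau)}$ because the
vertices of $\tau$ are near $g(\tau)$. So $\sigma\mapsto|\K_\sigma|$ carries
both $gf$ and the identity of $|\K|$, while $\tau\mapsto H_{g(\tau)}$ carries
both $fg$ and the identity of $\G$. By Lemma~\ref{lem:carrier}, $f$ and $g$ are
homotopy inverses.
\end{proof}

\ghthm
\begin{proof}
Choose $r>d_{GH}(\G,S)$ with $6r\leq\beta\leq\ell/3-2r$, and embed $\G$ and $S$
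isometrically in a common space so that $d_H(\G,S)<r$. If $s,t$ are near $x,y$,
then
\[
  |d_S(s,t)-d_\G(x,y)|<2r.
\]
This gives conditions (a) and (b) of Lemma~\ref{lem:cone}. In condition (c), the
set $A$ has diameter $D<\beta+2r$, so Proposition~\ref{prop:hull} yields
\[
  d_S(s,t)<\frac D2+2r<\frac\beta2+3r\leq\beta.\qedhere
\]
\end{proof}

\begin{remark}
The case $S=G$, with $G=\G$, is the known form of Hausmann's theorem for graphs:
$|\Ri_\beta(\G)|\simeq\G$ for $0<\beta<\ell/3$ \cite{Virk,KMM}. For a circle and
$\beta$ slightly above $\ell/3$, the complex has the homotopy type of a
$3$--sphere \cite{AA}. So the factor $\frac43$ in Theorem~\ref{thm:gh} cannot be
increased.
\end{remark}

\section{Embedded Metric Graphs}\label{sec:embedded}
An \emph{embedded metric graph} is a set $\G\subset\R^d$, with more than one
point, that becomes a compact, connected metric graph when distances are
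measured by the Euclidean length of paths in $\G$. Its \emph{distortion}
$\delta=\delta(\G)\geq1$ is the least constant such that
\[
  \norm{x-y}\leq d_\G(x,y)\leq\delta\norm{x-y}\quad\text{for all }x,y\in\G.
\]
As in \cite{Majhi}, it is assumed to be finite. Throughout this section,
$S\subset\R^d$ satisfies $4d_H(\G,S)<\eps$, and nearness refers to $Z=\R^d$ and
$r=\eps/4$.

\subsection{Path Metric}
\begin{definition}[Path Metric]
An \emph{$\eps$--path} is a sequence $s_0,\dots,s_n$ in $S$, with $n\geq1$ and
repetitions allowed, whose steps $\norm{s_k-s_{k-1}}$ are all less than $\eps$.
Its \emph{length} is the sum of its steps. The distance $d^\eps(s,t)$ is the
infimum of the lengths of $\eps$--paths from $s$ to $t$.
\end{definition}

We need the following estimates from \cite{FKMW,Majhi}, and include their proof.
They show in particular that $d^\eps$ is a finite metric.

\begin{proposition}[Distance Estimates]
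If $s,t\in S$ are near $x,y\in\G$, respectively, then
\begin{gather}
  d_\G(x,y)<\delta\big(\norm{s-t}+\eps/2\big),\label{eq:lower}\\
  \norm{s-t}\leq d^\eps(s,t)<2d_\G(x,y)+\eps.\label{eq:upper}
\end{gather}
\end{proposition}
\begin{proof}
The triangle inequality gives \eqref{eq:lower} and the left half of
\eqref{eq:upper}. For the right half, cut a geodesic from $x$ to $y$ into
$n=\lfloor2d_\G(x,y)/\eps\rfloor+1$ equal pieces, each shorter than $\eps/2$.
Replace $x$ by $s$, $y$ by $t$, and each cut point by a point of $S$ near it.
The result is an $\eps$--path of length less than $n\eps\leq2d_\G(x,y)+\eps$.
\end{proof}

\subsection{Homotopy Equivalence for Embedded Graphs}
Only condition (c) requires an argument. For a large hull, we obtain a route
from the center to a given point by cutting it out of a path between two
vertices of the simplex. The length of the discarded initial part exceeds the
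cost of joining and leaving that path.

\hthm
\begin{proof}
We apply Lemma~\ref{lem:cone} with $d_S=d^\eps$. The hypotheses give
\begin{equation}\label{eq:small}
  \delta(\beta+\eps/2)\leq\tfrac43\delta\beta\leq\ell/3.
\end{equation}
So (a) and (b) follow from \eqref{eq:lower} and \eqref{eq:upper}.

Let $\sigma$ and $A$ be as in (c), and let $D$ be the diameter of $A$. Let $s$
be near a center $m$ of $A$, and let $t$ be near $w\in H(A)$. By
Proposition~\ref{prop:hull} and \eqref{eq:upper}, $d^\eps(s,t)<D+\eps$. We may
therefore assume that $D>\beta-\eps\geq17\delta^2\eps$.

Take $a,u\in A$ for $w$ as in Proposition~\ref{prop:hull}. Both are near
$\sigma$, so there is an $\eps$--path $s_0,\dots,s_n$ of length less than
$\beta$ with $s_0$ near $a$ and $s_n$ near $u$. Choose $x_k\in\G$ near $s_k$,
with $x_0=a$ and $x_n=u$. By \eqref{eq:lower} and \eqref{eq:small}, the pairwise
distances of the $x_k$ are less than $\ell/3$, and
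$d_\G(x_{k-1},x_k)<\frac32\delta\eps$.

Let $i$ and $j$ be the least indices with $m\in[a,x_i]$ and $w\in[a,x_j]$. They
exist since $m,w\in[a,x_n]$, and $1\leq i\leq j$ since $m\neq a$ and
$m\in[a,w]$. Minimality and \eqref{eq:tripod} force $m\in[x_{i-1},x_i]$ and
$w\in[x_{j-1},x_j]$. Hence, by \eqref{eq:upper}, both $d^\eps(s,s_i)$ and
$d^\eps(s_j,t)$ are less than $(3\delta+1)\eps\leq4\delta\eps$. By
\eqref{eq:lower}, the part of the path from $s_0$ to $s_i$ has length at least
\[
  \norm{s_0-s_i}>\frac{d_\G(a,x_i)}{\delta}-\frac\eps2
  \geq\frac{D}{2\delta}-\frac\eps2>8\delta\eps.
\]
The part from $s_i$ to $s_j$ is thus shorter than $\beta-8\delta\eps$, and
\[
  d^\eps(s,t)<4\delta\eps+(\beta-8\delta\eps)+4\delta\eps=\beta.\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:cone} also replaces the whole topological part of the proof of
\cite[Theorem 3.1]{KMM}. In that proof, with its own nearness radius
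$r<\frac23\beta$, the two opening estimates show for $s,t$ near $x,y$ that
\[
  d_\G(x,y)<\tfrac23\beta\ \Longrightarrow\ d^\eps(s,t)<\beta
  \ \Longrightarrow\ d_\G(x,y)<\tfrac43\beta<\ell/3.
\]
These implications contain (a) and (b), and they give (c) because
$D/2<\frac23\beta$.
\end{remark}

\section{Conclusion}
Both reconstruction theorems follow from the carrier lemma and the fact that
small geodesic triangles in a graph are trees. In Theorem~\ref{thm:gh}, the
upper bound on $\beta$ makes the hull of a simplex a tree, and the lower bound
makes the sample near that tree a cone. We do not claim that the constants in
Theorem~\ref{thm:h} are optimal. The argument also relies on hulls being
subcomplexes of one fixed triangulation, which is special to graphs. As it
stands, it does not replace the higher-dimensional results of
\cite{Demystifying,KMT,OW}.

\appendix
\section{Optimality of the Constant $6$}
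The example below is not used in the proofs above.

\begin{proposition}[Sharpness]\label{prop:sharp}
For every $0<c<6$, there are a compact, connected metric graph $\G$, a compact
metric space $S$, and a scale $\beta$ such that
\[
  c\,d_{GH}(\G,S)<\beta<\tfrac34\rho(\G)
  \quad\text{and}\quad|\Ri_\beta(S)|\not\simeq\G.
\]
\end{proposition}
\begin{proof}
Let $\G=[0,4]$, so that $\rho(\G)=\infty$. For an integer $n\geq2$, put
$\eta=1+\frac1n$ and $\beta=\eta+2$. On $S=\{0,\frac1n,\frac2n,\dots,4\}$,
define
\[
  d_S(s,t)=\eta+\min\{|s-t|,2\}\quad\text{for }s\neq t,
  \qquad\text{except that}\quad d_S(0,4)=3.
\]
Without the exception, this is a sum of two metrics. The exception lowers one
distance, so it can only spoil the inequalities $d_S(s,0)\leq d_S(s,4)+3$ and
$d_S(s,4)\leq d_S(s,0)+3$ for $s\neq0,4$. These hold because all non-zero
distances lie in $[\eta,\eta+2]$. Hence $d_S$ is a metric.

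The distance $d_S(s,t)$ differs from $|s-t|$ by at most $\eta$. Pairing each
point of $\G$ with a closest point of $S$ on the line therefore gives a
correspondence of distortion at most $\eta+\frac1n$. So
$d_{GH}(\G,S)\leq\frac12+\frac1n$, and
\[
  \frac{\beta}{d_{GH}(\G,S)}\geq\frac{6n+2}{n+2},
\]
which exceeds $c$ for large $n$. For $c=3$, the nine-point sample with $n=2$ is
enough.

The edges of $\Ri_\beta(S)$ are $\{0,4\}$ and the pairs with $0<|s-t|<2$. The
edge $\{0,4\}$ lies in no triangle, so the cycle $z$ through $0,1,2,3,4,0$ is
not a boundary. Thus $H_1(\Ri_\beta(S))\neq0$, whereas $\G$ is contractible.
\end{proof}

\begin{remark}
For an example with finite convexity radius, attach a circle $Q$ of length $20$
to both $\G$ and $S$ at the point $2$. Now $\frac34\rho(\G)=\frac{15}4>\beta$.
The bound on $d_{GH}$ persists, and $\{0,4\}$ still lies in no triangle.
Collapsing the original sample to the point $2$ retracts $\Ri_\beta(S)$ onto
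$\Ri_\beta(Q)$, which is homotopy equivalent to $Q$ by Theorem~\ref{thm:gh}. The
induced surjection $H_1(\Ri_\beta(S))\to\mathbb Z$ kills the non-zero class of
$z$. So $H_1(\Ri_\beta(S))$ is not isomorphic to $H_1(\G)=\mathbb Z$.
\end{remark}

\end{document}
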